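# Counting traces in regular languages: a short proof by stratified sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Colnet, Meel and Mathur gave a fully polynomial randomized approximation scheme (FPRAS) for the number of Mazurkiewicz traces that meet the length-$n$ slice of a regular language. We give a short proof of their theorem, with a better complexity bound. The algorithm draws a fixed number of weighted samples at each state and length. Its estimate is unbiased, and one induction bounds its variance. No intermediate estimate needs to be accurate. A supplement derives an almost uniform sampler from the same algorithm.

## 1. The theorem

Fix a finite nonempty alphabet $\Sigma$ and a symmetric, irreflexive *independence relation* on it. Two words are equivalent if one can be turned into the other by swapping adjacent independent letters. The class $[w]$ of a word $w$ is a *trace*, and traces multiply by $[u][v]=[uv]$. The *width* $\omega\ge1$ is the largest size of a set of pairwise independent letters.

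The input is a nondeterministic automaton $\mathcal A=(Q,\Sigma,\Delta,q_0,F)$ with $m$ states and a length $n\ge1$ in unary. We want to approximate

$$Z=\bigl|\{[w] : w\in L(\mathcal A),\ |w|=n\}\bigr|.$$

A *membership query* asks whether some word equivalent to a given word reaches a given state of an automaton. Such queries can be answered in polynomial time [2]; we recall how in Section 4.

**Theorem 1.** Given $\mathcal A$, $n$, $\varepsilon\in(0,1]$ and $\delta\in(0,\frac12]$, a randomized algorithm returns $\tilde Z$ with

$$\Pr\bigl[\,|\tilde Z-Z|\le\varepsilon Z\,\bigr]\ge1-\delta .$$

It uses $O(n^{\omega+1}m^2\varepsilon^{-2}\log\frac1\delta)$ membership queries and $O\bigl((n^{\omega+1}m\log(2m)\,\varepsilon^{-2}+nm^2)\log\frac1\delta\bigr)$ further operations. Its total bit complexity, queries included, is polynomial in $n$, $m$, $1/\varepsilon$ and $\log(1/\delta)$. Thus it is an FPRAS.

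In the operation count, arithmetic and random choices have unit cost. Issuing a query and recording its answer count as part of the query. The bound of [5] below needs the same convention, since its query count can exceed its operation count.

### Previous results

When no letters are independent, the problem is #NFA. Arenas, Croquevielle, Jayaram and Riveros [1] gave the first FPRAS for #NFA. It was improved by Meel, Chakraborty and Mathur [11], and then by Meel and de Colnet [12], whose running time is $O(n^2m^3\log(nm)\varepsilon^{-2}\log\frac1\delta)$.

The FPRAS for traces is the main theorem of de Colnet, Meel and Mathur [5], and theirs is the only proof I know of. Omitting the common factor $\log\frac1\delta$, the bounds compare as follows.

| | Membership queries | Further operations |
|---|---|---|
| [5] | $O(n^{\omega+2}m^2\log(nm)\,\varepsilon^{-2})$ | $O(n^{\omega+2}m\log(nm)\,\varepsilon^{-2}+nm^2\log m)$ |
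| Theorem 1 | $O(n^{\omega+1}m^2\varepsilon^{-2})$ | $O(n^{\omega+1}m\log(2m)\,\varepsilon^{-2}+nm^2)$ |

The proof in [5] follows [12]. At every state it estimates a sampling rate by a median of means and rounds the estimate. It shows that all these estimates are accurate simultaneously, using a coupling with an auxiliary process and a union bound over histories. A separate argument shows that the sample sets rarely overflow.

The 2026 extensions of this method, to symbolic automata [13] and to weighted counting [14], address word counting. The analysis in [13] conditions directly on the sampling history. Both algorithms still estimate a sampling rate at every state and cap the number of stored samples.

### What is new

The new ingredient is Lemma 2, a variance bound for stratified sampling in a tree. It replaces all of the probabilistic analysis just described: the inner medians, the rounding, the coupling, the union bound and the overflow argument. The idea is to bound the expected product of the weight of a node and the weight of its stratum. This quantity satisfies a linear recurrence inequality.

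The other ingredients have known sources.

- The estimator is Chen's stratified version [4] of Knuth's tree-size estimator [10], with several samples per stratum. Stochastic enumeration [15] is a related method.
- Expanding a second moment along common ancestors is familiar from particle filters [3].
- The tree in Section 3 consists of the canonical runs of [5, 12], which use the Karp–Luby rule for unions [9].
- Lemmas 3 and 4 are the combinatorial observations of [5]. We prove them in full, and save a factor of order $n$ in Lemma 3.

The proof uses only Dilworth's theorem, the inequalities of Chebyshev and Hoeffding, and two textbook facts about traces.

## 2. Stratified sampling in a tree

Consider a finite rooted tree with levels $0,\dots,h$. Each level is partitioned into nonempty sets called *strata*. Write $S_z$ for the stratum of a node $z$. Write $d(z,T)$ for the number of descendants of $z$ in a stratum $T$, where $z$ counts as its own descendant.

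Call the tree *$K$-balanced* if

$$d(z,T)\,|S_z|\le K\,|T|\qquad\text{for every node $z$ and every stratum $T$.}\tag{1}$$

The following procedure has an integer parameter $M\ge1$. It gives every node $x$ a random weight $W(x)\ge0$. We write $W(S)=\sum_{x\in S}W(x)$.

> **Sample$(M)$.** Give the root weight $1$ and every other node weight $0$.
>
> For $i=0,\dots,h-1$, and for each stratum $S$ of level $i$ with $W(S)>0$, repeat the following $M$ times independently:
>
> draw $z\in S$ with probability $W(z)/W(S)$, and add $W(S)/M$ to the weight of every child of $z$.

Only nodes of positive weight are ever stored.

**Lemma 2.** In a $K$-balanced tree, $\mathbb E\,W(x)=1$ for every node $x$, and every stratum $T$ of level $i$ satisfies

$$\mathbb E\,W(T)=|T|,\qquad \mathbb E\bigl[W(T)^2\bigr]\le(1+K/M)^i\,|T|^2 .$$

*Proof.* Let $x,y$ be nodes of level $i\ge1$, possibly equal, with parents $x',y'$. Condition on all weights up to level $i-1$. We have $W(x)=k_{x'}W(S_{x'})/M$, where $k_z$ is the number of times $z$ is drawn.

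Counts in different strata are independent. In a stratum of weight zero they vanish. In any other stratum $S$ they are multinomial: with $p_z=W(z)/W(S)$,

$$\mathbb E\,k_z=Mp_z,\qquad \mathbb E[k_zk_{z'}]=M(M-1)p_zp_{z'}+\mathbf 1[z=z']\,Mp_z .$$

Now remove the conditioning. The first formula gives $\mathbb E\,W(x)=\mathbb E\,W(x')$, so every weight has mean $1$. Define

$$g(z)=\mathbb E\bigl[W(z)\,W(S_z)\bigr].$$

The second formula and the independence between strata give

$$\mathbb E[W(x)W(y)]\le \mathbb E[W(x')W(y')]+\mathbf 1[x'=y']\,\frac{g(x')}{M}.$$

Iterate this up to the root. Writing $x_j,y_j$ for the ancestors of $x,y$ at level $j$, we get

$$\mathbb E[W(x)W(y)]\le 1+\frac1M\sum_{j<i}\mathbf 1[x_j=y_j]\;g(x_j).\tag{2}$$

We claim that $g(x)\le(1+K/M)^i|S_x|$ for every node $x$ of level $i$. This holds at the root. For $i\ge1$, sum (2) over $y\in T=S_x$, and apply the induction hypothesis and then (1):

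$$
\begin{aligned}
g(x)&\le |T|+\frac1M\sum_{j<i}d(x_j,T)\,g(x_j)\\
&\le |T|\Bigl(1+\frac KM\sum_{j<i}(1+K/M)^j\Bigr)=|T|\,(1+K/M)^i .
\end{aligned}
$$

This proves the claim. Finally, $\mathbb E[W(T)^2]=\sum_{x\in T}g(x)$. ∎

## 3. The tree of traces

We use two standard facts [6].

- **Cancellation.** If $s[a]=s'[a]$ for traces $s,s'$ and a letter $a$, then $s=s'$. To see this, delete the last occurrence of $a$ throughout a sequence of swaps.
- **Dependence order.** Order the positions of a word $w$ by the transitive closure of "$k<l$, and $w_k,w_l$ are not independent". The words equivalent to $w$ are exactly those spelled by the linear extensions of this order.

Fix a letter $a_0$. Add a new state $f$ to $\mathcal A$, with a transition $(q,a_0,f)$ for each $q\in F$. Put

$$h=n+1,\qquad K=(h+1)^{\omega-1}.$$

For $0\le i\le h$, let $L_i(q)$ be the set of traces of the length-$i$ words that lead from $q_0$ to $q$. By cancellation, $|L_h(f)|=Z$.

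**Nodes and strata.** The nodes of level $i$ are the pairs $(q,t)$ with $t\in L_i(q)$. The strata are the nonempty sets $\{q\}\times L_i(q)$. Level $0$ has a single node, the root.

**Parents.** Fix a total order on the transitions. A transition $(p,a,q)$ *produces* a node $(q,t)$ of level $i\ge1$ if $t=s[a]$ for some $s\in L_{i-1}(p)$. Every such node is produced by some transition. Take the first one, and let $(p,s)$ be the parent of $(q,t)$. By cancellation, $s$ is unique.

**Lemma 3.** For each $j$, a trace $t$ of length at most $h$ has at most $K$ factorizations $t=sv$ into traces with $|s|=j$.

*Proof.* Fix $w\in t$. Incomparable positions of $w$ carry independent, hence distinct, letters. So antichains have size at most $\omega$, and by Dilworth's theorem [7] the positions can be partitioned into $\omega$ chains, some possibly empty.

Given a factorization, follow the positions of $w$ through swaps that turn $w$ into a word of $s$ followed by a word of $v$. Let $P$ be the set of positions that end in the first $j$ places. Positions with dependent letters never swap, so $P$ is downward closed.

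Keeping only the swaps inside $P$ shows that $s$ is the trace of the subword of $w$ on $P$. Likewise $v$ is the trace of the subword outside $P$. So $P$ determines the factorization.

The set $P$ meets each chain in an initial segment. The $\omega$ lengths of these segments determine $P$ and sum to $j$. This leaves at most $(h+1)^{\omega-1}$ possibilities. ∎

**Lemma 4.** The tree is $K$-balanced.

*Proof.* Let $z=(p,s)$ have level $j$, and let it have $d$ descendants in $T=\{q\}\times L_i(q)$. The tree paths to these descendants spell words $v_1,\dots,v_d$, each leading from $p$ to $q$ in the automaton. The descendants are the nodes $(q,s[v_k])$, so the traces $[v_k]$ are distinct.

There are therefore $|S_z|\,d$ distinct pairs $(s',[v_k])$ with $s'\in L_j(p)$. Each product $s'[v_k]$ lies in $L_i(q)$. By Lemma 3, at most $K$ pairs have the same product. Hence $|S_z|\,d\le K|T|$. ∎

## 4. Proof of Theorem 1

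Run Sample$(M)$ on this tree with

$$M=\lceil 9hK/\varepsilon^2\rceil=O(n^\omega\varepsilon^{-2}),$$

and return $W(T)$ for $T=\{f\}\times L_h(f)$.

**Accuracy.** If $Z=0$, the output is $0$. Otherwise Lemmas 2 and 4 give $\mathbb E\,W(T)=Z$ and

$$\frac{\operatorname{Var}W(T)}{Z^2}\le(1+K/M)^h-1\le e^{\varepsilon^2/9}-1\le\frac{\varepsilon^2}{8}.$$

By Chebyshev's inequality, the error exceeds $\varepsilon Z$ with probability at most $1/8$. Implementing the draws with fair coins, as below, adds at most $1/8$.

Let $\tilde Z$ be the median of $r=\lceil8\ln(1/\delta)\rceil$ independent runs. By Hoeffding's inequality, the probability that at least half of them fail is at most $e^{-2r(1/4)^2}\le\delta$. This proves the guarantee. It remains to count the cost of a run.

**Queries.** Represent a node by its state and the word spelled by its tree path. Store the word as its last letter and a pointer to the parent.

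A transition $e=(p,a,q)$ gives a child $(q,[wa])$ of $(p,[w])$ exactly when no earlier transition produces $(q,[wa])$. This is one membership query for $wa$, in the unrolled automaton whose last step into $q$ is restricted to transitions before $e$. It is the same query that [5] uses.

Each transition is tested at most $M$ times per level. A run therefore makes $O(hm^2M)$ queries.

**Further operations.** At each level, record the answers by keeping, for each transition $e$, the list of draws that gave a child through $e$. All entries of one list carry the same weight. The weight of a node is the total weight of the entries that represent it, so duplicates need not be detected.

To draw from the stratum of $q$, choose a transition into $q$ with probability proportional to the total weight of its list. Then choose a uniform entry of that list. Computing the totals and their prefix sums takes $O(m^2)$ operations per level. Each draw then takes $O(\log 2m)$ operations by binary search.

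A run thus uses $O(hm^2+hmM\log 2m)$ further operations. Multiplying both counts by $r$ gives the bounds in the theorem.

**Answering a query** (following [2]). For each downward closed set $P$ of positions of the queried word $w$, let $R(P)$ be the set of states reached by the linear extensions of $P$. Then $R(\varnothing)$ contains just the initial state. For $P\neq\varnothing$,

$$R(P)=\{q:\ (p,w_k,q)\text{ is a transition for some maximal }k\in P\text{ and }p\in R(P\setminus\{k\})\}.$$

The value of $R$ on the set of all positions answers the query. By the chain partition in Lemma 3 there are at most $(h+1)^\omega$ sets $P$. They can be generated by adding one position at a time, so the query takes polynomial time.

**Bits.** Weights at level $i$ are integer multiples of $M^{-i}$. Their sum is at most $D^i$, where $D=|\Delta|+m$ bounds the number of children of a node. Exact arithmetic therefore needs only $O(h\log(MD))$ bits per number.

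Each draw needs two uniform random integers from ranges of this bit length. For a range of size $N$, reduce a random $(\lceil\log_2N\rceil+\ell)$-bit integer modulo $N$. The error in total variation is at most $2^{-\ell}$. A run makes at most $h(m+1)M$ draws, so $\ell=\lceil\log_2(16h(m+1)M)\rceil$ gives total error at most $1/8$. ∎

## 5. Supplement: almost uniform sampling

The proof of Theorem 1 is complete. In [5], an almost uniform sampler is derived from the FPRAS through an automaton that recognizes prefixes of normal forms. Our weights give such a sampler directly, by rejection in the style of [8]. To make the running time polynomial in $\log(1/\delta)$, we need one tail bound.

**Lemma 5.** In a $K$-balanced tree with levels $0,\dots,h$, where $h\ge 1$, and at most $\sigma$ strata,

$$\Pr\bigl[W(S)>2|S|\text{ for some stratum }S\bigr]\le\sigma\, e^{-M/(12hK)} .$$

*Proof.* Let $G_j$ be the event that $W(S)\le2|S|$ for all strata of levels less than $j$. Put $b=2K/M$ and $\lambda_j=1/((2h+j)b)$. Then $\lambda_jb\le1$. Also $\lambda_{j+1}(1+\lambda_{j+1}b)\le\lambda_j$, because $k(k+2)\le(k+1)^2$ for $k=2h+j$.

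Fix a stratum $T$ of level $i$. For $j\le i$, define

$$Y_j=\sum_{z\text{ of level }j}W(z)\,\frac{d(z,T)}{|T|}.$$

Thus $Y_0=1$ and $Y_i=W(T)/|T|$.

Let $j<i$. Condition on the weights up to level $j$, and suppose that $G_{j+1}$ holds. Then $Y_{j+1}$ is a sum of independent terms, one for each draw, and their means sum to $Y_j$. A draw of $z$ contributes

$$\xi=\frac{W(S_z)\,d(z,T)}{M|T|},$$

which lies in $[0,b]$ by (1). Since $e^u\le1+u+u^2$ on $[0,1]$, we have $e^{\lambda_{j+1}\xi}\le1+\lambda_j\xi$. By independence, the conditional mean of $e^{\lambda_{j+1}Y_{j+1}}$ is at most $e^{\lambda_jY_j}$. As $G_{j+1}\subseteq G_j$,

$$\mathbb E\bigl[\mathbf 1_{G_{j+1}}e^{\lambda_{j+1}Y_{j+1}}\bigr]\le\mathbb E\bigl[\mathbf 1_{G_j}e^{\lambda_jY_j}\bigr]\le\dots\le e^{\lambda_0}.$$

Markov's inequality gives

$$\Pr[G_i\text{ and }Y_i>2]\le e^{\lambda_0-2\lambda_i}\le e^{-1/(6hb)}=e^{-M/(12hK)}.$$

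If any stratum violates the bound, this event occurs for a violating stratum $T$ of least level. Sum over $T$. ∎

**Theorem 6.** Suppose $Z>0$ and $\delta\in(0,1)$. In time polynomial in $n$, $m$ and $\log(1/\delta)$, one can output either $\bot$ or an accepted word of length $n$. The output, read as a trace, is within total variation distance $\delta$ of the uniform distribution on the $Z$ traces.

*Proof.* Put $\eta=\delta/4$. Apply Theorem 1 with accuracy $1/2$ and failure probability $\eta$, and set $B=4\tilde Z$. Output $\bot$ if $B=0$. With probability at least $1-\eta$ we have $2Z\le B\le6Z$. Fix such a $B$.

Take $\sigma=(m+1)(h+1)$, $M=\lceil12hK\ln(2\sigma/\eta^2)\rceil$ and $T=\{f\}\times L_h(f)$. A *trial* runs Sample$(M)$. If $W(T)\le B$, it selects node $x\in T$ with probability $W(x)/B$, and fails with the remaining probability. If $W(T)>B$, it fails.

Lemma 5 gives $\Pr[W(T)>B]\le\eta^2/2$, and Lemma 2 gives $\mathbb E[W(T)^2]\le2Z^2$. By Cauchy–Schwarz,

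$$\mathbb E\bigl[W(T)\,\mathbf 1[W(T)>B]\bigr]\le\eta Z .$$

So a trial succeeds with probability at least $(1-\eta)Z/B\ge1/8$. It selects a given $x$ with probability at most $\mathbb E\,W(x)/B=1/B$. Conditioned on success, each $x$ therefore has probability at most $1/((1-\eta)Z)$. Such a distribution is within $\eta$ of uniform.

Run $\lceil8\ln(1/\eta)\rceil$ independent trials. Output the word of the first selected node, without its final letter $a_0$. If all trials fail, which has probability at most $\eta$, output $\bot$. Implement the random choices with fair coins as in Section 4, with total error at most $\eta$. The four errors sum to $\delta$. ∎
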